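\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Gcal}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp regularity of the Lyapunov exponents]{Sharp moduli of continuity of the Lyapunov exponents for non-compact random cocycles}
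\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best modulus of continuity that a moment condition weaker than the exponential one imposes on the integrated density of states and on the Lyapunov exponent of a random Schr\"odinger cocycle. This sharpens the obstruction found by Duarte and Graxinha, extends it to every energy of the spectrum, and proves its converse. For random $\SL_m(\R)$ cocycles with a spectral gap and a polynomial moment of order $p$, we show that the top exponent is log-H\"older in the Wasserstein distance, with exponent $2p-1$ in the irreducible case and $p-1$ in the quasi-irreducible case. Neither exponent can be improved.
\end{abstract}

\maketitle

\section{Introduction}

A measure $\mu\in\Prob(\SL_m(\R))$ determines a random linear cocycle, whose iterates are products of independent matrices $g_1,g_2,\dots$ with law $\mu$. When $\int\log\norm g\,d\mu<\infty$, the top Lyapunov exponent
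\[
L_1(\mu):=\lim_{n\to\infty}\frac1n\,\Ee\log\norm{g_n\cdots g_1}
\]
exists (see \cite{FK60}). The second exponent $L_2(\mu)$ is defined in the same way from the second singular value. We call $\mu$ \emph{irreducible} if its support leaves no proper non-zero subspace invariant, and \emph{quasi-irreducible} if the top exponent of its restriction to each non-zero invariant subspace equals $L_1(\mu)$.

Continuity of $L_1$ at irreducible measures goes back to Furstenberg and Kifer \cite{FK83}. Le Page \cite{LP89} obtained H\"older continuity from a spectral gap $L_1>L_2$ and an exponential moment. Versions of his theorem for quasi-irreducible measures and Wasserstein distances are due to Duarte and Graxinha \cite{DG25a} and to Barrientos and Malicet \cite{BM}. For compact supports, pointwise H\"older continuity needs only the gap, by Tall and Viana \cite{TV20} in dimension two and by Barrientos \cite{Bar26} in general. Under weaker moments there are estimates on the regularity of the stationary measure \cite{BQ16,Mon,Pen24}, but we know of no modulus of continuity for $\mu\mapsto L_1(\mu)$.

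\medskip

The main examples come from the Anderson model
\[
(H\psi)_n=-(\psi_{n+1}+\psi_{n-1})+v_n\psi_n\quad\text{on }\ell^2(\Z),
\]
where the $v_n$ are independent with law $\nu\in\Prob(\R)$. \emph{Throughout, $\nu$ is not a point mass.} The almost sure spectrum is $\Sigma=\operatorname{supp}\nu+[-2,2]$. The integrated density of states (IDS) is the distribution function $N$ of the measure $dN(J)=\Ee\langle\delta_0,\one_J(H)\delta_0\rangle$ (see \cite{PF92}). For $z\in\C$ let $\mu_z$ be the law of
\[
S_{v_0-z}=\begin{bmatrix}v_0-z&-1\\1&0\end{bmatrix}.
\]
If $\int\log^+|v|\,d\nu<\infty$, the exponent $L(E):=L_1(\mu_E)$ is given by the Thouless formula
\begin{equation}\label{thouless}
L(E)=\int\log|E-x|\,dN(x).
\end{equation}
From this formula Craig and Simon \cite{CS83} deduced the modulus $(\log\frac1r)^{-1}$ for $N$; see \cite{GK} for a dynamical proof. If $\int|v|^\alpha d\nu<\infty$ for some $\alpha>0$, then $N$ and $L$ are locally H\"older \cite{LP89,CKM87}. For polynomial moments of $\log^+|v|$ of large order, Hurtado \cite{Hur} proved a finite volume Wegner estimate and localization.

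In the opposite direction, Duarte and Graxinha \cite{DG25b} studied symmetric laws carried by a sparse sequence of atoms $\pm b_n$. They proved that if $\nu(\{b_n\})\varphi(\log b_n)\to\infty$, then $N$ does not have the local modulus of continuity $\varphi(\log\frac1r)^{-2}$. They asked whether moment conditions correspond to moduli of continuity, and posed two specific questions.
\begin{enumerate}
\item[(Q1)] Is there $\beta>0$ such that a bound on the $\varphi$-moment, for any $\varphi(s)\ge s$, gives $L_1$ the modulus $\varphi(\log\frac1r)^{-\beta}$ in the Wasserstein distance, near each quasi-irreducible measure with a spectral gap?
\item[(Q2)] Does their obstruction occur near every energy of the spectrum?
\end{enumerate}

\medskip

In this work we find the correspondence for Schr\"odinger cocycles, and we characterize the moment conditions for which it holds. The right modulus for $N$ turns out to be $\varphi(\frac12\log\frac1r)^{-2}$. We answer (Q2) affirmatively. We show that (Q1) has a negative answer, even for polynomial moments, and that the answer becomes positive for irreducible measures and a large class of profiles. With $t=\log\frac1r$, the optimal moduli in the two standard cases are as follows.
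\[
\begin{array}{l|c|c}
 &\varphi(s)=(1+s)^p&\varphi(s)=e^{s^\theta},\ 0<\theta<1\\ \hline
E\mapsto N(E)&t^{-2p}\quad(p>0)&\exp(-2^{1-\theta}t^\theta)\\
E\mapsto L(E)&t^{1-2p}\quad(p\ge1)&t^{1-\theta}\exp(-2^{1-\theta}t^\theta)\\
L_1,\text{ irreducible}&t^{1-2p}\quad(p\ge1)&\exp(-c\,t^\theta)\\
L_1,\text{ quasi-irreducible}&t^{1-p}\quad(p>1)&\exp(-c\,t^\theta)
\end{array}
\]
The best constant $c$ in the last two rows is not determined here.

Our lower bounds keep the idea, from \cite{DG25b}, of enclosing a fixed word between two large values of the potential. We replace the winding argument by a Schur complement, which locates the resulting spectrum much more precisely. The upper bounds come from an estimate on the angle between independent forward and backward stationary directions. This angle is small only if large matrices occur on both sides, so its logarithm has twice as many moments as $\log\norm g$. Such a gain of moments was found by P\'eneau \cite{Pen26}, using pivotal times, in his work on stable limit laws. We give a different and short argument, which is uniform in the measure and preserves the argument of $\varphi$. The relation between the IDS and the two stationary measures also underlies the work of Duarte, Gorodetski and Kleptsyn \cite{DGK}. In the quasi-irreducible case we adapt the contraction argument of Le Page.

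\section{Main results and questions}

We write $C,c$ for positive constants that may change from line to line, and $f\asymp g$ when $cg\le f\le Cg$.

\begin{definition}
A \emph{modulus of continuity} (MOC) is a continuous increasing function $\omega\colon[0,1)\to[0,\infty)$ that vanishes only at $0$. For $f\colon\R\to\R$ and an interval $U$, put
\[
\osc(f,U,r):=\sup\{|f(E)-f(E')|:E,E'\in U,\ |E-E'|\le r\}.
\]
We say that $f$ \emph{has modulus $\omega$ on $U$} if $\osc(f,U,r)=O(\omega(r))$ as $r\to0$.
\end{definition}

\begin{definition}
A \emph{moment profile} is a continuous, strictly increasing, unbounded function $\varphi\colon[0,\infty)\to[1,\infty)$. The \emph{$\varphi$-moment} of $\mu\in\Prob(\SL_m(\R))$ is $\int\varphi(\log\norm g)\,d\mu$, and that of $\nu\in\Prob(\R)$ is $\int\varphi(\log^+|v|)\,d\nu$. We call $\varphi$ \emph{tempered} if $\log\varphi(s)=o(s)$ as $s\to\infty$ and, for some $D\ge1$,
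\[
\varphi(s+t)\le D\,\varphi(s)\varphi(t)\qquad\text{for all }s,t\ge0 .
\]
\end{definition}

The last inequality holds with $D=1$ if $\varphi$ is log-concave. The \emph{polynomial} profiles $(1+s)^p$, $p>0$, and the \emph{sub-exponential} profiles $e^{s^\theta}$, $0<\theta<1$, are log-concave and tempered. To each profile we attach the functions
\[
\omega_\varphi(r):=\frac1{\varphi(\frac12\log\frac1r)^2},\qquad
\Omega_\varphi(r):=\sup_{s\ge0}\frac{\log(1+re^{2s})}{\varphi(s)^2}.
\]
The second is used only when $\varphi(s)\ge cs$. For the standard profiles these are, up to constants, the first two rows of the table (see Lemma~\ref{profiles}).

We begin with the obstruction.

\begin{theorem}\label{obstruction}
Let $a$ be an atom of $\nu$ and let $U$ be a bounded open interval meeting $[a-2,a+2]$. There is $c>0$ such that, for all small $r>0$ and all real $b$ with $|b|$ large,
\[
\osc(N,U,r)\ge c\,\nu(\{|v|\ge1/r\})^2,\qquad \osc(N,U,b^{-2})\ge c\,\nu(\{b\})^2 .
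\]
\end{theorem}

\begin{corollary}\label{everywhere}
Let $\varphi$ be any moment profile and let $\nu$ be purely atomic, with $\limsup_{|b|\to\infty}\nu(\{b\})\,\varphi(\log|b|)=\infty$. Let $U$ be any open interval meeting $\Sigma$.
\begin{enumerate}
\item[(a)] $N$ does not have modulus $\omega_\varphi$ on $U$.
\item[(b)] If $\int\log^+|v|\,d\nu<\infty$, and $\varphi$ is sub-exponential or polynomial with $p>1$, then $L$ does not have modulus $\Omega_\varphi$ on $U$.
\end{enumerate}
\end{corollary}

\begin{remark}
Since $\omega_\varphi(r)\ge\varphi(\log\frac1r)^{-2}$, item (a) contains the main theorem of \cite{DG25b} and answers (Q2). For $\varphi(s)=e^{\alpha s}$ it excludes $\alpha$-H\"older continuity, where \cite{DG25b} excludes $2\alpha$. For $\varphi(s)=e^{s^\theta}$ it lowers the constant $2$ in the exponent to $2^{1-\theta}$. Item (b) also avoids the loss in transferring weak-H\"older moduli through the Hilbert transform, discussed in \cite{DG26}. Some singularity of $\nu$ is needed, because a bounded density makes $N$ Lipschitz \cite{Weg81}.
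\end{remark}

The next theorem is the converse, and shows that the correspondence is exact.

\begin{theorem}\label{dictionary}
Let $\varphi$ be a moment profile.
\begin{enumerate}
\item[(a)] Suppose that $\varphi$ is tempered and that $\nu$ has finite $\varphi$-moment. Then $N$ has modulus $\omega_\varphi$ on every bounded interval. If $\varphi(s)\ge cs$, then $L$ has modulus $\Omega_\varphi$ on every bounded interval.
\item[(b)] Suppose that $\varphi$ is tempered and that $\omega$ is a MOC such that $\liminf_{r\to0}\omega(r)/\omega_\varphi(r)=0$. Then there is $\nu$ with finite $\varphi$-moment for which $N$ has modulus $\omega$ on no open interval meeting $\Sigma$. If $\varphi(s)\ge cs$, the same holds with $L,\Omega_\varphi$ in place of $N,\omega_\varphi$.
\item[(c)] If $\varphi$ is not tempered, there is $\nu$ with finite $\varphi$-moment for which $N$ fails to have modulus $\omega_\varphi$ on some bounded interval.
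\end{enumerate}
\end{theorem}

In particular, the hypothesis $\int\log^+|v|\,d\nu<\infty$ of Craig and Simon already gives the modulus $(\log\frac1r)^{-2}$ for $N$, and $(\log\frac1r)^{-1}$ for $L$. For tails of polynomial type we obtain the exact order for each individual law.

\begin{theorem}\label{individual}
Let $a$ and $U$ be as in Theorem~\ref{obstruction}. Assume that $T(s):=\nu(\{|v|\ge e^s\})$ satisfies $0<T(s)\le D\,T(2s)$ for some $D$ and all $s\ge0$. Then, as $r\to0$,
\[
\osc(N,U,r)\asymp T(\log\tfrac1r)^2,\qquad
\osc(L,U,r)\asymp\int_{\log\frac1r}^\infty T(s)^2\,ds ,
\]
the second relation under the assumption $\int\log^+|v|\,d\nu<\infty$.
\end{theorem}

We turn to general cocycles. Let $\Mcal^\varphi_K$ be the set of $\mu\in\Prob(\SL_m(\R))$ with $\varphi$-moment at most $K$. We use the Wasserstein distance
\[
W(\mu,\mu'):=\min\Ee\log(1+\norm{g-g'}),
\]
where the minimum is over couplings of $\mu$ and $\mu'$. It is at most $\alpha^{-1}$ times the distance with cost $\norm{g-g'}^\alpha$, $0<\alpha\le1$. Set
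\[
\Theta_{k,\gamma}(r):=\sup\{s/\varphi(s)^k:\ s\ge\gamma\log\tfrac1r\}.
\]

\begin{theorem}\label{wasserstein}
Let $\varphi$ be log-concave and tempered, with $\varphi(s)\ge cs$. Let $\gamma=1/(16m)$, and let $\mu_0\in\Mcal^\varphi_K$ satisfy $L_1(\mu_0)>L_2(\mu_0)$.
\begin{enumerate}
\item[(a)] If $\mu_0$ is irreducible, then for all $\mu,\mu'\in\Mcal^\varphi_K$ near $\mu_0$,
\[
|L_1(\mu)-L_1(\mu')|\le C\,\Theta_{2,\gamma}(W(\mu,\mu')).
\]
\item[(b)] If $\mu_0$ is quasi-irreducible and $\varphi(s)/s\to\infty$, the same holds with $\Theta_{1,\gamma}$.
\item[(c)] Let $m=2$ and $k=2$ (respectively $k=1$). For every MOC $\omega$ with $\liminf_{r\to0}\omega(r)/\Theta_{k,2}(r)=0$, there are $K$ and $\mu_0$ as in \textup{(a)} (respectively \textup{(b)}) for which the estimate fails with $\omega$ in place of $\Theta_{k,\gamma}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{questionone}
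For $\varphi(s)=(1+s)^p$, the exponent $L_1$ is $(2p-1)$-log-H\"older in case \textup{(a)} and $(p-1)$-log-H\"older in case \textup{(b)}. Both exponents are optimal for $m=2$, and \textup{(Q1)} has a negative answer. For irreducible measures and the profiles of Theorem~\ref{wasserstein}, \textup{(Q1)} holds with $\beta=1/(16m)$.
\end{corollary}

The examples in (c) compare measures that can be coupled with $\norm{g-g'}\le r$ almost surely. So the optimality statements of the corollary also hold for each cost $\norm{g-g'}^\alpha$. For polynomial profiles the value of $\gamma$ only affects constants. For sub-exponential profiles it matters, and we leave the following open.

\begin{question}
What is the largest $\gamma=\gamma(m,\theta)$ for which items (a) and (b) of Theorem~\ref{wasserstein} hold with $\varphi(s)=e^{s^\theta}$?
\end{question}

\section{Proofs of the main results}

We first prove the estimate on stationary directions, then the results on Schr\"odinger cocycles, and finally Theorem~\ref{wasserstein}. Some auxiliary facts are collected in the appendix.

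\subsection*{Forward and backward stationary directions}

For $g\in\SL_m(\C)$ and non-zero $x,y\in\C^m$, let
\[
\kappa(g):=\log(\norm g\norm{g^{-1}}),\qquad
\xi(y,x):=\log\frac{\norm y\norm x}{|y\tp x|}\in[0,\infty].
\]
The function $\kappa$ is subadditive, and $0\le\kappa(g)\le m\log\norm g$. A \emph{stationary pair} for $(\mu^-,\mu^+)$ is a pair $(y,x)$ of independent random directions such that the law of $x$ is $\mu^+$-stationary and the law of $y$ is stationary for the transpose of $\mu^-$. Directions are represented by unit vectors.

Recall that $\mu_0$ is \emph{strongly irreducible} if its support preserves no finite union of proper non-zero subspaces. It is \emph{contracting} if the semigroup generated by its support contains a sequence $A_n$ with $A_n/\norm{A_n}$ converging to a matrix of rank one. Both properties hold for $\mu_E$, $E\in\R$ (see \cite[Section 4.3]{Dam17}). They also hold for every irreducible measure with finite first moment and $L_1>L_2$ (see \cite[Theorem III.6.1]{BL85}).

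\begin{proposition}\label{twosided}
Let $\mu_0\in\Prob(\SL_m(\R))$ be strongly irreducible and contracting. There are a weak neighborhood $\Ucal$ of $\mu_0$ in $\Prob(\SL_m(\C))$ and constants $\varepsilon_0,C_0>0$ with the following property. Let $\mu^\pm\in\Ucal$. Let $F\colon\R\to[0,\infty)$ be non-decreasing and $w\colon[0,\infty)\to[1,\infty)$ be Borel, with
\[
F(s_1+\dots+s_k)\le w(s_1)\cdots w(s_k),\qquad \int w(\kappa(g))\,d\mu^\pm\le1+\varepsilon_0,
\]
for all $k\ge0$ and $s_i\ge0$. Then, for every stationary pair $(y,x)$ for $(\mu^-,\mu^+)$ and every fixed $y_*\ne0$,
\[
\Ee\,F(\xi(y,x)-C_0)^2\le8,\qquad \Ee\,F(\xi(y_*,x)-C_0)\le4 .
\]
\end{proposition}

\begin{proof}
Take $\delta,n,\Ucal$ from Lemma~\ref{blocks} with $\varepsilon=1/100$. Define $\varepsilon_0$ by $(1+\varepsilon_0)^n=1+\varepsilon$, and put $C_0=\log(2/\delta^2)$. By monotone convergence we may assume that $F$ is bounded.

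Fix $M\ge1$. For $-M<j\le M$ let $A_j$ be a product of $n$ matrices, with law $\mu^+$ if $j\ge1$ and with law $\mu^-$ if $j\le0$. Let $w_j$ be the product of the $n$ corresponding values $w(\kappa(g))$, so that $w_j\ge1$ and $\Ee w_j\le1+\varepsilon$. Let $x_M$ and $y_{-M}$ have the laws of $x$ and $y$. All these matrices and directions are taken independent. Define directions
\[
x_{j-1}=A_jx_j,\qquad y_j=A_j\tp y_{j-1},
\]
and put $\xi_j=\xi(y_j,x_j)$. By stationarity, $\xi_0$ has the law of $\xi(y,x)$.

Call the site $j$ \emph{left-bad} if $\norm{A_j\tp y_{j-1}}\le\delta\norm{A_j}$ or $\norm{\wedge^2A_j}\ge\frac12\delta^2\norm{A_j}^2$. Call it \emph{right-bad} if $\norm{A_jx_j}\le\delta\norm{A_j}$, and \emph{bad} if it is left-bad or right-bad. By Lemma~\ref{linear}, each of $\xi_{j-1},\xi_j$ exceeds the other by at most $\kappa(A_j)$, and both are at most $C_0$ if $j$ is not bad.

Let $\lambda_j$ and $\rho_j$ be the indicators that $j$ is left-bad and right-bad. Given $y_{-M}$ and the factors of the $A_i$ with $i<j$, the direction $y_{j-1}$ is fixed, so $\lambda_j=1$ has conditional probability at most $2\varepsilon$. Since $w_j\lambda_j\le\lambda_j+w_j-1$, the conditional expectation of $w_j(\frac18+8\lambda_j)$ is at most
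\[
\tfrac18(1+\varepsilon)+24\varepsilon<\tfrac12 .
\]
The same bound holds for $w_j(\frac18+8\rho_j)$, given $x_M$ and the factors of the $A_i$ with $i>j$. If all sites of an interval $J$ are bad, then at least half are left-bad or at least half are right-bad. In that case
\[
\prod_{j\in J}(\tfrac18+8\lambda_j)+\prod_{j\in J}(\tfrac18+8\rho_j)\ge1 .
\]
We integrate the first product starting from the right end of $J$, and the second starting from the left end. This gives
\begin{equation}\label{badrun}
\Ee\Big[\prod_{j\in J}w_j\ ;\ \text{all sites of $J$ are bad}\Big]\le2\cdot2^{-|J|}.
\end{equation}

Let $k,l\in\{0,\dots,M\}$ be maximal such that the sites $1,\dots,k$ and $-l+1,\dots,0$ are all bad. If $k,l<M$, then $\xi_k,\xi_{-l}\le C_0$, and hence
\[
\xi_0-C_0\le\min\Big\{\sum_{0<j\le k}\kappa(A_j),\ \sum_{-l<j\le0}\kappa(A_j)\Big\}.
\]
Using one sum for each factor, we get $F(\xi_0-C_0)^2\le\prod_{-l<j\le k}w_j$. By \eqref{badrun},
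\[
\Ee\big[F(\xi_0-C_0)^2;\ k,l<M\big]\le\sum_{i,j\ge0}2\cdot2^{-i-j}=8 ,
\]
while $\Pp(\max\{k,l\}=M)\le4\cdot2^{-M}$. Letting $M\to\infty$ shows that $\xi(y,x)$ is almost surely finite, and proves the first bound. For the second, set $y_0=y_*$ and use only the sites $j\ge1$.
\end{proof}

\begin{lemma}\label{moments}
Let $\Ucal$ be as above and let $\mathcal F\subset\Ucal$. The following bounds hold uniformly over $\mu^\pm\in\mathcal F$, stationary pairs $(y,x)$, and $y_*\neq0$.
\begin{enumerate}
\item[(a)] Let $\varphi$ be tempered. Assume either that $\varphi\circ\kappa$ is uniformly integrable over $\mathcal F$, or that $\varphi$ is log-concave and $\sup_{\mathcal F}\int\varphi\circ\kappa\,d\mu<\infty$. Then $\Ee\,\varphi(\xi(y,x))^2\le C$ and $\Ee\,\varphi(\xi(y_*,x))\le C$.
\item[(b)] Let $T>0$ be non-increasing with $T(s)\le2^qT(2s)$, and assume that $\mu(\{\kappa>s\})\le CT(s)$ for all $s\ge0$ and $\mu\in\mathcal F$. Then $\Pp(\xi(y,x)>s)\le CT(s)^2$.
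\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplying $\varphi$ by $D$, we may assume it is submultiplicative. It then suffices to find $F,w$ as in Proposition~\ref{twosided} with $F\ge c\varphi$ on $[0,\infty)$.

In the first case let $w(s)=\min\{\varphi(s),e^{\eta s}\}$. For small $\eta>0$, uniform integrability gives $\int w\circ\kappa\,d\mu\le1+\varepsilon_0$ on $\mathcal F$. Choose $\Lambda$ with $\varphi(s)\le\Lambda e^{\eta s}$. Grouping together the $s_i$ for which $w(s_i)=e^{\eta s_i}$, we get $\varphi(\sum s_i)\le\Lambda\prod w(s_i)$. So we may take $F(s)=\varphi(s^+)/\Lambda$.

In the second case let $h=\log\varphi$, whose right derivative $h'$ decreases to $0$. Put $h_t(s)=\int_0^sh'(\max\{u,t\})\,du$. This function is concave and vanishes at $0$, so it is subadditive. Moreover $h-h_t$ is non-decreasing and bounded. Take $w=e^{h_t}$ and $F(s)=w(s^+)$. For every $s_0>0$,
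\[
w(s)\le e^{s_0h'(t)}\big(1+\varphi(s)/\varphi(s_0)\big).
\]
Choosing first $s_0$ and then $t$ large gives the required integral bound.

(b) Fix $s>0$ and let $\chi(u)=\min\{u/s,1\}^{q+1}$. Since $T(u)\le(2s/u)^qT(s)$ for $0<u\le s$, we have $\int\chi\circ\kappa\,d\mu\le CT(s)$. Thus $w=1+\varepsilon_0/2+c\chi/T(s)$ satisfies the integral bound for a small $c$ independent of $s$. If $s_1+\dots+s_k>s$, then some $s_i$ exceeds $s/k$, so
\[
\prod w(s_i)\ge(1+\varepsilon_0/2)^{k-1}c\,k^{-q-1}/T(s)\ge c'/T(s).
\]
Taking $F=c'\one_{(s,\infty)}/T(s)$ gives $\Pp(\xi(y,x)>s+C_0)\le CT(s)^2$. The doubling property of $T$ removes the shift by $C_0$.
\end{proof}

We will use Furstenberg's formula \cite{FK83}: $L_1(\mu)$ is the maximum of $\Ee\log\norm{gx}$, where $g$ has law $\mu$ and $x$ is independent of $g$ with a $\mu$-stationary law.

\begin{lemma}\label{comparison}
Let $\mu,\mu'\in\Prob(\SL_m(\R))$ have finite first moments, and let $(g,g')$ be a coupling of them. There is a stationary pair $(y,x)$ for $(\mu',\mu)$, independent of $(g,g')$, such that if $\Ee\,\xi(y,x)<\infty$ then
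\[
L_1(\mu')-L_1(\mu)=\Ee\log\frac{|y\tp g'x|}{|y\tp gx|}.
\]
Moreover $(y,gx)$ is again a stationary pair for $(\mu',\mu)$.
\end{lemma}

\begin{proof}
Transposition preserves $L_1$. So we can choose $x$ and $y$ with $\Ee\log\norm{gx}=L_1(\mu)$ and $\Ee\log\norm{{g'}\tp y}=L_1(\mu')$. We have
\begin{align*}
\log|y\tp gx|&=\log\norm{gx}-\xi(y,gx),\\
\log|y\tp g'x|&=\log\norm{{g'}\tp y}-\xi({g'}\tp y,x).
\end{align*}
Both pairs of directions $(y,gx)$ and $({g'}\tp y,x)$ have the law of $(y,x)$. Subtract and take expectations.
\end{proof}

\subsection*{Upper bounds for Schr\"odinger cocycles}

For $\operatorname{Im}z>0$, let $\Gamma_j^+$ and $\Gamma_j^-$ be the diagonal entries at $j$ of the resolvents at $z$ of the restrictions of $H$ to $[j,\infty)$ and $(-\infty,j]$. They all have the same law. The Schur complement formula gives
\begin{equation}\label{schur}
\Gamma_j^\pm=\frac1{v_j-z-\Gamma^\pm_{j\pm1}},\qquad
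G(z):=\langle\delta_0,(H-z)^{-1}\delta_0\rangle=\frac{\Gamma_0^-}{1-\Gamma_0^-\Gamma_1^+}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dictionary}(a) and of the upper bounds in Theorem~\ref{individual}]
By compactness it is enough to work near one energy $E_0$. Let $\Ucal$ be given by Proposition~\ref{twosided} for $\mu_{E_0}$, and let $\mathcal F$ consist of the $\mu_z$ with $z$ in a small disc around $E_0$. Then $\mathcal F\subset\Ucal$, and on this disc
\begin{equation}\label{kappa}
\kappa(S_{v-z})\le2\log^+|v|+C .
\end{equation}

Let $z=E+ir$. By the first identity in \eqref{schur}, the directions of $y=(1,-\Gamma_0^-)$ and $x=(1,\Gamma_1^+)$ form a stationary pair for $(\mu_z,\mu_z)$. By the second, $|G(z)|\le e^{\xi}$ with $\xi=\xi(y,x)$. Since also $|G(z)|\le1/r$,
\begin{equation}\label{upperN}
dN([E-r,E+r])\le2r\,\Ee\operatorname{Im}G(z)\le2\,\Ee\min\{1,re^\xi\}.
\end{equation}

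Next, apply Lemma~\ref{comparison} to $g=S_{v_0-E}$ and $g'=S_{v_0-E'}$. The first coordinate of $x$ is the second coordinate of $gx$, so $\norm{(g'-g)x}\le|E-E'|\norm{gx}$. With $\xi=\xi(y,gx)$ we obtain
\begin{equation}\label{upperL}
L(E')-L(E)\le\Ee\log(1+|E-E'|\,e^\xi),
\end{equation}
provided that $\Ee\,\xi<\infty$. The roles of $E$ and $E'$ can be exchanged.

In the setting of Theorem~\ref{dictionary}, we use \eqref{kappa} and Lemma~\ref{moments}(a) for the profile $\varphi(s/2)$. They give $\Ee\,\varphi(\xi/2)^2\le C$ in both \eqref{upperN} and \eqref{upperL}. The bound for $N$ now follows from Lemma~\ref{profiles}(a). The bound for $L$ follows from the definition of $\Omega_\varphi$.

In the setting of Theorem~\ref{individual}, Lemma~\ref{moments}(b) gives $\Pp(\xi>u)\le CT(u)^2$. Put $s=\log\frac1r$, with $r=|E-E'|$ in \eqref{upperL}. The expectations on the right of \eqref{upperN} and \eqref{upperL} are at most
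\[
r+C\int_0^se^{u-s}T(u)^2du\quad\text{and}\quad r+C\int_0^\infty\min\{1,e^{u-s}\}T(u)^2du,
\]
respectively. By Lemma~\ref{profiles}(e), the first is $O(T(s)^2)$ and the second is $O(\int_s^\infty T^2)$.
\end{proof}

\subsection*{Lower bounds for Schr\"odinger cocycles}

We will use the elementary inequality
\begin{equation}\label{subadd}
\osc(f,U,tr)\le(1+t)\osc(f,U,r),\qquad t>0 .
\end{equation}

\begin{proposition}\label{barriers}
Let $a$ and $U$ be as in Theorem~\ref{obstruction}. There are a compact interval $U'\subset U$, a point $E_0\in U'$ and constants $c>0$, $K,R\ge1$ with the following property. Suppose that either
\begin{enumerate}
\item[(i)] $0<r\le1/R$ and $q=\nu(\{|v|\ge1/r\})$; or
\item[(ii)] $r=(b_1\cdots b_k)^{-2}$ and $q=\prod_i\nu(\{b_i\})$, where $k\in\{1,2\}$ and all $|b_i|\ge R$.
\end{enumerate}
Then $dN([E-Kr,E+Kr])\ge cq^2$ for some $E\in U'$. In case \textup{(i)} we can take $E=E_0$.
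\end{proposition}

\begin{proof}
Choose two sets of positive $\nu$-measure at a positive distance from each other. Every complex number is at least half that distance away from one of them. So by \eqref{schur} there are $C_1\ge1$ and $c_1>0$ such that
\[
\Pp(|\Gamma_j^\pm|\le C_1)\ge c_1\qquad\text{whenever }\operatorname{Im}z>0 .
\]

Let $H_n$ be the restriction of $H$ to $\{1,\dots,n\}$ with constant potential $a$. Its eigenvalues are $a-2\cos\frac{j\pi}{n+1}$. Fix $n\ge2$ and $j$ so that the $j$-th eigenvalue $E_0$ lies in $U$. Let $P_i$ be the projection onto $\delta_i$, and let $P=P_1+\dots+P_n$.

Take $R$ large. For $|b|\ge R$ and $|z|\le|a|+3$, the map $\Phi_b(\zeta)=(b-z-\zeta)^{-1}$ is bounded by $2/|b|$ on the disc $|\zeta|\le C_1$, and is $4b^{-2}$-Lipschitz there. Put $u(z)=0$ in case (i), and $u(z)=\Phi_{b_1}\circ\dots\circ\Phi_{b_k}(0)$ in case (ii). Then $u$ is real for real $z$, and $|u|,|u'|\le2/R$.

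For real $E$, the $j$-th eigenvalue of $H_n-u(E)(P_1+P_n)$ depends continuously on $E$ and stays within $2/R$ of $E_0$. Hence it equals $E$ for some $E\in U':=[E_0-2/R,E_0+2/R]$. Let $\psi$ be a corresponding unit eigenvector, and set $z=E+ir$.

Consider the event on which $v_1=\dots=v_n=a$, the following condition holds to the right of $n$, and its mirror image holds to the left of $1$:
\begin{itemize}
\item in case (i), $|v_{n+1}|\ge1/r$ and $|\Gamma^+_{n+2}|\le C_1$;
\item in case (ii), $v_{n+i}=b_i$ for $i\le k$, and $|\Gamma^+_{n+k+1}|\le C_1$.
\end{itemize}
By independence, its probability is at least $\nu(\{a\})^nc_1^2q^2$. On this event, \eqref{schur} and the bounds on $\Phi_b$ show that $\Gamma_0^-$ and $\Gamma^+_{n+1}$ are within $Cr$ of $u(z)$, and therefore within $Cr$ of $u(E)$. Consequently
\[
f:=(H_n-z-\Gamma_0^-P_1-\Gamma^+_{n+1}P_n)\psi
\]
satisfies $\norm f\le C_2r$. The matrix in parentheses is the inverse of $P(H-z)^{-1}P$ on the range of $P$, so $P(H-z)^{-1}f=\psi$.

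Let $K=\max\{1,2C_2\}$ and $J=[E-Kr,E+Kr]$. By the spectral theorem,
\[
1\le\norm{(H-z)^{-1}f}^2\le\frac{\norm{\one_J(H)f}^2}{r^2}+\frac{\norm f^2}{K^2r^2}\le C_2^2\operatorname{tr}\big(P\one_J(H)P\big)+\frac14 .
\]
This trace is always non-negative and has expectation $n\,dN(J)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
For small $r$ and $E\in U'$ we have
\[
dN([E-Kr,E+Kr])\le(2K+2)\osc(N,U,r).
\]
Apply Proposition~\ref{barriers} in case (i), and in case (ii) with $k=1$.
\end{proof}

To pass to the Lyapunov exponent, define
\[
I(E,\rho):=\int\log\Big(1+\frac{\rho^2}{(x-E)^2}\Big)\,dN(x).
\]
Note that $\log(1+t^2/K^2)\ge K^{-2}\log(1+t)$ for $t\ge1$. So Proposition~\ref{barriers} gives, for each $|b|\ge R$, an energy $E\in U'$ with
\begin{equation}\label{Ilower}
I(E,\rho)\ge c\,\nu(\{b\})^2\log(1+\rho b^2)\qquad\text{for all }\rho\ge b^{-2}.
\end{equation}

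\begin{lemma}\label{poisson}
Assume that $\int\log^+|v|\,d\nu<\infty$. Let $\Omega>0$ be non-decreasing on $(0,\infty)$, with $\Omega(t\rho)\le C\sqrt t\,\Omega(\rho)$ for $t\ge1$. Suppose that $L$ has modulus $\Omega$ on a bounded open interval $U$, and let $U'\subset U$ be compact. Then, for $E\in U'$ and $0<\rho\le1$,
\[
\frac{I(E,\rho)}{\Omega(\rho)}\le C\sqrt\rho+C\sqrt{\frac{\osc(L,U,\rho)}{\Omega(\rho)}} .
\]
\end{lemma}

\begin{proof}
The Poisson formula for $\log|\cdot-x|$ and \eqref{thouless} give
\[
I(E,\rho)=\frac2\pi\int_\R\frac{L(E+\rho t)-L(E)}{1+t^2}\,dt .
\]
Since $0\le L(x)\le C+\log(1+|x|)$, the values of $t$ with $E+\rho t\notin U$ contribute at most $C\rho\le C\sqrt\rho\,\Omega(\rho)$. For the other values, the numerator is at most $(1+|t|)\osc(L,U,\rho)$ by \eqref{subadd}. It is also at most $C(1+|t|)^{1/2}\Omega(\rho)$. Use the geometric mean of these two bounds, and the integrability of $(1+|t|)^{3/4}/(1+t^2)$.
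\end{proof}

\begin{proof}[Proof of Corollary~\ref{everywhere}]
We may assume that $U$ is bounded. The atoms are dense in the support of $\nu$, so $U$ meets $[a-2,a+2]$ for some atom $a$. Since $\omega_\varphi(b^{-2})=\varphi(\log|b|)^{-2}$, item (a) follows from Theorem~\ref{obstruction}.

For (b), write $s=\log|b|$ and $\rho=e^{2(u-s)}$, where $u=s/2$ in the polynomial case and $u=s^{1-\theta}$ in the sub-exponential case. By Lemma~\ref{profiles}(d), $\Omega_\varphi(\rho)\asymp u/\varphi(s)^2$. Suppose that $L$ has modulus $\Omega_\varphi$ on $U$. Lemma~\ref{poisson} applies, by Lemma~\ref{profiles}(c). Together with \eqref{Ilower} it gives $\nu(\{b\})^2u\le Cu/\varphi(s)^2$ for all large $|b|$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dictionary}(b) and (c)]
(b) Given a sequence $1\le b_k\to\infty$, $k\ge1$, put $q_k=2^{-k-1}/\varphi(\log b_k)$ and
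\[
\nu=\Big(1-\sum_kq_k\Big)\delta_0+\sum_kq_k\delta_{b_k}.
\]
This law is purely atomic and has finite $\varphi$-moment. Let $U$ be a bounded open interval meeting $\Sigma$.

For the IDS, choose $r_k\to0$ with $\omega(r_k)\le8^{-k}\omega_\varphi(r_k)$, and let $b_k=r_k^{-1/2}$. By Theorem~\ref{obstruction},
\[
\osc(N,U,r_k)\ge c\,4^{-k}\omega_\varphi(r_k)\ge c\,2^k\omega(r_k).
\]

For the Lyapunov exponent, choose $\rho_k\le64^{-k}$ such that $\omega(\rho_k)\le64^{-k}\Omega_\varphi(\rho_k)$. By Lemma~\ref{profiles}(b), there are $b_k\ge\rho_k^{-1/2}$ with
\[
\log(1+\rho_kb_k^2)\ge c\,\varphi(\log b_k)^2\,\Omega_\varphi(\rho_k).
\]
By item (a), $L$ has modulus $\Omega_\varphi$ on $U$. If it also had modulus $\omega$, then \eqref{Ilower} and Lemma~\ref{poisson} would give $c\,4^{-k}\le C\,8^{-k}$ for all large $k$, which is absurd.

(c) Suppose first that there are $s_k\ge t_k$ with $\varphi(s_k+t_k)\ge8^k\varphi(s_k)\varphi(t_k)$. Then $s_k\to\infty$. Give the points $e^{s_k}$ and $e^{t_k}$ the masses $2^{-k-2}/\varphi(s_k)$ and $2^{-k-2}/\varphi(t_k)$, adding masses where points coincide. Put the remaining mass at $0$. The resulting $\nu$ has finite $\varphi$-moment. For $U=(-1,1)$ and $r_k=e^{-2(s_k+t_k)}$, we have
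\[
\osc(N,U,r_k)\ge c\,16^{-k}\varphi(s_k)^{-2}\varphi(t_k)^{-2}\ge c\,4^k\omega_\varphi(r_k).
\]
Indeed, if $e^{t_k}\ge R$ the first inequality follows from Proposition~\ref{barriers} with two barrier sites. Otherwise it follows from the case of one site and \eqref{subadd}.

If there are no such sequences, then $\log\varphi$ is subadditive up to a constant, so $\log\varphi(s)/s$ has a finite limit $\alpha$. As $\varphi$ is not tempered, $\alpha>0$, and $\omega_\varphi(r)\le r^{\alpha/2}$ for small $r$. By Halperin's argument \cite[Appendix 3]{ST85}, the IDS of $\frac12(\delta_0+\delta_b)$ is not H\"older of any order above $2\log2/\operatorname{arccosh}(1+b/2)$. Take $b$ large.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{individual}]
For $N$ this is Theorem~\ref{obstruction}. Let $\Omega(\rho)=\int_{\log^+(1/\rho)}^\infty T^2$. The function $s\mapsto\int_s^\infty T^2$ inherits the doubling property from $T$. So $\Omega$ satisfies the hypothesis of Lemma~\ref{poisson}, by Lemma~\ref{profiles}(e). For small $\rho$, Fubini's theorem and case (i) of Proposition~\ref{barriers} give
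\[
I(E_0,\rho)\ge\int_0^\rho dN([E_0-t,E_0+t])\,\frac{dt}t\ge c\int_{\log(K/\rho)}^\infty T^2\ge c\,\Omega(\rho).
\]
We have already shown that $L$ has modulus $\Omega$. Lemma~\ref{poisson} then yields $\osc(L,U,\rho)\ge c\,\Omega(\rho)$ for all small $\rho$.
\end{proof}

\subsection*{General cocycles}

In the next two proofs $\mu,\mu'\in\Mcal^\varphi_K$ are close to $\mu_0$, and $r=W(\mu,\mu')>0$. We take an optimal coupling $(g,g')$ and set
\[
\Delta=\norm{g-g'},\qquad B=\gamma\log\tfrac1r .
\]
Convergence in $W$ implies weak convergence. By symmetry it suffices to bound $L_1(\mu')-L_1(\mu)$ from above.

\begin{proof}[Proof of Theorem~\ref{wasserstein}(a)]
Take $(y,x)$ from Lemma~\ref{comparison}. We apply Lemma~\ref{moments}(a) to the log-concave profile $\varphi(s/m)$. In particular $\Ee\,\xi(y,x)<\infty$. Since $\norm g\ge1$,
\[
L_1(\mu')-L_1(\mu)\le\Ee\log(1+\Delta e^\zeta),\qquad\zeta:=\log\frac{\norm g}{|y\tp gx|}=\zeta_1+\zeta_2,
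\]
where $\zeta_1=\xi(y,gx)$ and $\zeta_2=\log(\norm g/\norm{gx})$.

Lemma~\ref{moments} gives $\Ee\,\varphi(\zeta_1/m)^2\le C$. If $y_*(g)$ is a most expanded direction of $g$, then $\zeta_2\le\min\{\kappa(g),\xi(y_*(g),x)\}$. Conditioning on $g$, we get
\[
\Ee\,\varphi(\zeta_2/m)^2\le\Ee\big[\varphi(\kappa(g)/m)\,\varphi(\xi(y_*(g),x)/m)\big]\le C .
\]
Thus $\Ee\,\varphi(\zeta/2m)^2\le C$. Finally,
\[
\log(1+\Delta e^\zeta)\le e^{2mB}\log(1+\Delta)+\zeta\,\one_{\{\zeta>2mB\}}.
\]
The expectation of the right side is at most $r^{7/8}+C\Theta_{2,\gamma}(r)$. The first term is smaller than the second for small $r$, because $\varphi$ is tempered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wasserstein}(b)]
Let $(A,A')$ be the product of $n$ independent copies of $(g,g')$. Let $\ell$ and $\ell'$ be the sums of the logarithms of the norms of the factors of $A$ and of $A'$. For real unit vectors $x,x'$ put
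\[
d(x,x')=\norm{x\wedge x'},\qquad Z=\log\frac{\norm{\wedge^2A}}{\norm{Ax}\norm{Ax'}} .
\]
Then $d$ is a metric on directions, $d(Ax,Ax')\le e^Zd(x,x')$, and $-2\ell\le Z\le2m\ell$.

By quasi-irreducibility, every $\mu_0$-stationary law realizes $L_1(\mu_0)$ in Furstenberg's formula \cite{FK83}. Limits of Ces\`aro averages are stationary, so for $\mu=\mu_0$ we have $\frac1n\Ee\log\norm{Ax}\to L_1(\mu_0)$ uniformly in $x$. Using the gap, fix $n$ such that $\Ee Z\le-3$ for $\mu_0$ and all $x,x'$. We have $\Ee\,\varphi(\ell)\le K^n$, so $\ell$ is uniformly integrable over $\Mcal_K^\varphi$. Hence $\Ee Z\le-2$ for all $\mu$ near $\mu_0$ and all $x,x'$.

\smallskip
\emph{Step 1: choice of an exponent.} Define $\sigma$ by $e^{2\sigma B}=\varphi(B)/B$, and let $\lambda=\sigma/2m$. As $B\to\infty$, we have $\sigma\to0$ and $\sigma B\to\infty$. We claim that
\[
\sup_{0\le s\le B}\frac{e^{\sigma s}-1-\sigma s}{\varphi(s)}=o(\sigma).
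\]
For $s\le1/\sigma$ the quotient is at most $\sigma^2s^2/\varphi(s)$, which is uniformly $o(\sigma)$ because $s/\varphi(s)\to0$. On $[1/\sigma,B]$ the function $e^{\sigma s}/\varphi(s)$ is log-convex. Its values at the endpoints are $e/\varphi(1/\sigma)$ and $e^{-\sigma B}/B$, and both are $o(\sigma)$. This proves the claim.

Since $\lambda|Z|\le\sigma\ell$, it follows that $\Ee[e^{\lambda Z};\ell\le B]\le1-2\lambda+o(\lambda)$. For large $B$ we conclude that
\begin{equation}\label{contraction}
\Ee\big[(2e^Z)^\lambda;\ \ell\le B\big]\le1-\lambda,\qquad
\Ee\big[e^{\sigma\ell}-1;\ \ell\le B\big]\le C\lambda .
\end{equation}

\emph{Step 2: a stationary coupling.} The chain $(x,x')\mapsto(Ax,A'x')$ on pairs of directions is Feller. Start it with $x'$ distributed according to a maximizing $\mu'$-stationary law, and take a limit of Ces\`aro averages. We obtain a stationary $(x,x')$, independent of $(A,A')$, such that
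\begin{equation}\label{difference}
n\big(L_1(\mu')-L_1(\mu)\big)\le\Ee\big[\log\norm{A'x'}-\log\norm{Ax}\big].
\end{equation}

Let $\Gcal$ be the event that $\ell,\ell'\le B$ and that all $n$ copies of $\Delta$ are at most $\sqrt r=e^{-8mB}$. By Markov's inequality, $\Pp(\Gcal^c)\le C/\varphi(B)$. On $\Gcal$, a telescoping sum gives
\[
\norm{A-A'}\,\norm{A^{-1}}\le\rho:=n\,e^{-(7m-1)B}.
\]
Write $d=d(x,x')$ and $d_1=d(Ax,A'x')$. On $\Gcal$ we then have $d_1\le e^Zd+\rho$.

Let $V=(d+\rho)^\lambda$ and $V_1=(d_1+\rho)^\lambda$. There are three cases.
\begin{itemize}
\item On $\Gcal$, if $d\ge2e^{2B}\rho$, then $V_1\le(2e^Z)^\lambda V$.
\item On $\Gcal$, if $d<2e^{2B}\rho$, then $V_1\le2^\lambda e^{\sigma\ell}V$. Moreover, for large $B$, $V\le(3e^{2B}\rho)^\lambda\le e^{-4mB\lambda}=B/\varphi(B)$.
\item Outside $\Gcal$, $V_1\le2$.
\end{itemize}
By stationarity and \eqref{contraction},
\[
\Ee V=\Ee V_1\le(1-\lambda)\,\Ee V+C\lambda B/\varphi(B)+C/\varphi(B).
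\]
Since $\lambda B\ge1$, this gives $\Ee V\le CB/\varphi(B)$.

\smallskip
\emph{Step 3: conclusion.} On $\Gcal$, the integrand in \eqref{difference} is at most $\rho+\log(1+2e^{m\ell}d)$. Using $t/(1+t)\le t^\lambda$,
\[
\log(1+2e^{m\ell}d)\le2d+\int_0^{m\ell}(2e^ud)^\lambda du\le2V\Big(1+\frac{e^{\sigma\ell}-1}\lambda\Big).
\]
As $\ell$ and $V$ are independent, \eqref{contraction} shows that $\Gcal$ contributes at most $CB/\varphi(B)$. Outside $\Gcal$ the integrand is at most $m\max\{\ell,\ell'\}$. Its contribution is therefore at most
\[
m\big(B\,\Pp(\Gcal^c)+\Ee[\ell;\ell>B]+\Ee[\ell';\ell'>B]\big)\le C\,\Theta_{1,\gamma}(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wasserstein}(c)]
We have $\Theta_{2,2}\le\Omega_\varphi$ and $W(\mu_E,\mu_{E'})\le|E-E'|$. So the case $k=2$ follows from Theorem~\ref{dictionary}(b), with $\mu_0=\mu_E$ for any $E\in\Sigma$.

For $k=1$, choose $r_j\to0$ and $s_j\ge2\log(1/r_j)$ such that $\omega(r_j)\le4^{-j}s_j/\varphi(s_j)$. Put $q_j=2^{-j-1}/\varphi(s_j)$ for $j\ge1$, and $q_0=1-\sum_{j\ge1}q_j\ge\frac12$. For $0\le r\le1$ define
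\[
\mu^{(r)}=q_0\,\delta_{X_r}+\sum_{j\ge1}q_j\,\delta_{Y_j},\qquad
X_r=\begin{bmatrix}2&0\\r&\frac12\end{bmatrix},\quad
Y_j=\begin{bmatrix}1&e^{s_j}\\0&1\end{bmatrix}.
\]
These measures lie in a common $\Mcal_K^\varphi$, and $W(\mu^{(r)},\mu^{(0)})\le r$. The measure $\mu^{(0)}$ is triangular, with $L_1=-L_2=q_0\log2$. Its only invariant line is the first axis, which carries the exponent $L_1$. Hence it is quasi-irreducible.

On non-negative matrices the $(1,1)$ entry is supermultiplicative, and $(Y_jX_r)_{11}=2+re^{s_j}$. Grouping the factors in pairs, we obtain
\[
L_1(\mu^{(r)})\ge\tfrac12\Ee\log(g_2g_1)_{11}\ge q_0\log2+\tfrac12q_0q_j\log(1+re^{s_j}/2).
\]
Therefore $L_1(\mu^{(r_j)})-L_1(\mu^{(0)})\ge c\,2^{-j}s_j/\varphi(s_j)\ge c\,2^j\omega(r_j)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{questionone}]
For $\varphi(s)=(1+s)^p$ with $kp>1$, and any $\gamma>0$, we have $\Theta_{k,\gamma}(r)\asymp(\log\frac1r)^{1-kp}$. This gives the two exponents and their optimality. Given $\beta>0$, choose $p>1$ with $\beta p>p-1$. Then Theorem~\ref{wasserstein}(c) excludes the modulus $\varphi(\log\frac1r)^{-\beta}$ at some quasi-irreducible measure. Finally, $\varphi(s)\ge cs$ and log-concavity give
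\[
\Theta_{2,\gamma}(r)\le C/\varphi(\gamma\log\tfrac1r)\le C\,\varphi(\log\tfrac1r)^{-\gamma}.\qedhere
\]
\end{proof}

\section{Appendix: Some facts on matrices and moment profiles}

\subsection*{Matrix coefficients}

\begin{lemma}\label{linear}
Let $A\in\SL_m(\C)$ and let $x,y$ be unit vectors. Each of $\xi(y,Ax)$ and $\xi(A\tp y,x)$ exceeds the other by at most $\kappa(A)$, and both are at most $\log(\norm A/|y\tp Ax|)$. Moreover
\[
\norm A\,|y\tp Ax|\ge\norm{A\tp y}\,\norm{Ax}-\norm{\wedge^2A}.
\]
\end{lemma}

\begin{proof}
The first assertions hold because $\norm{Ax}$ and $\norm{A\tp y}$ lie between $\norm{A^{-1}}^{-1}$ and $\norm A$. For the last, choose unit vectors $p,q$ with $y\tp Ap=\norm{A\tp y}$ and $q\tp Ax=\norm{Ax}$. The determinant
\[
(y\tp Ax)(q\tp Ap)-(y\tp Ap)(q\tp Ax)=(y\wedge q)\tp(\wedge^2A)(x\wedge p)
\]
has modulus at most $\norm{\wedge^2A}$.
\end{proof}

\begin{lemma}\label{blocks}
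Let $\mu_0\in\Prob(\SL_m(\R))$ be strongly irreducible and contracting, and let $\varepsilon>0$. There are $\delta\in(0,1)$, $n\ge1$ and a weak neighborhood $\Ucal$ of $\mu_0$ in $\Prob(\SL_m(\C))$ with the following property. If $\mu\in\Ucal$, $A$ has law $\mu^{*n}$ and $x\in\C^m$ is a unit vector, then each of the events
\[
\norm{Ax}\le\delta\norm A,\qquad\norm{A\tp x}\le\delta\norm A,\qquad\norm{\wedge^2A}\ge\tfrac12\delta^2\norm A^2
\]
has probability less than $\varepsilon$.
\end{lemma}

\begin{proof}
Let $A_n=g_1\cdots g_n$, with independent factors of law $\mu_0$. We use \cite[Theorem III.3.1]{BL85}, which requires no moment condition. It states that almost surely all limit points of $A_n/\norm{A_n}$ have rank one and the same range $\R u$, and that the random unit vector $u$ lies in any given proper subspace with probability zero.

So, almost surely, $\norm{\wedge^2A_n}/\norm{A_n}^2\to0$, and $\norm{A_n\tp x}/\norm{A_n}\to|u\tp x|$ uniformly in the unit vector $x\in\C^m$. For each such $x$, the real solutions of $u\tp x=0$ form a proper subspace. By compactness, $\sup_x\Pp(|u\tp x|\le2\delta)<\varepsilon/2$ for small $\delta$. This handles the last two events for $\mu_0$ and all large $n$. The transpose of $\mu_0$ is also strongly irreducible and contracting, which handles the first.

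Now fix $n$. The events are closed in $(A,x)$, so their probabilities are upper semicontinuous in $(\mu,x)$. Compactness of the unit sphere provides $\Ucal$.
\end{proof}

\subsection*{Moment profiles}

\begin{lemma}\label{profiles}
Let $\varphi$ be tempered, with $\varphi(s)\ge cs$ whenever $\Omega_\varphi$ appears. For $0<r<1$ put $s_0=\frac12\log\frac1r$.
\begin{enumerate}
\item[(a)] $\min\{1,re^{2s}\}\le C\,\omega_\varphi(r)\,\varphi(s)^2$ for all $s\ge0$.
\item[(b)] Restricting the supremum in $\Omega_\varphi(r)$ to $s\ge s_0$ changes it by a bounded factor.
\item[(c)] $\Omega_\varphi(t\rho)\le C\sqrt t\,\Omega_\varphi(\rho)$ for all $t\ge1$ and $\rho>0$.
\item[(d)] As $r\to0$, $\Omega_\varphi(r)\asymp s_0^{1-2p}$ if $\varphi(s)=(1+s)^p$ with $p\ge1$, and $\Omega_\varphi(r)\asymp s_0^{1-\theta}e^{-2s_0^\theta}$ if $\varphi(s)=e^{s^\theta}$.
\item[(e)] If $T>0$ is non-increasing and $T(s)\le2^qT(2s)$ for $s\ge0$, then $T(u)\le C(1+s-u)^q\,T(s)$ for $0\le u\le s$.
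\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le s_0$ we have $\varphi(s_0)\le D\varphi(s)\varphi(s_0-s)\le C\varphi(s)e^{s_0-s}$. This proves (a), the case $s\ge s_0$ being obvious. Item (b) follows from (a), because the quotient at $s=s_0$ equals $\omega_\varphi(r)\log2$. Shifting $s$ by $\frac12\log t$ gives $\Omega_\varphi(t\rho)\le D^2\varphi(\frac12\log t)^2\,\Omega_\varphi(\rho)$, which implies (c).

By (b), $\Omega_\varphi(r)\asymp\sup_{u\ge0}(1+u)/\varphi(s_0+u)^2$. Up to constants, this supremum is attained at $u=s_0$ in the polynomial case and at $u=s_0^{1-\theta}$ in the sub-exponential case. For the latter, use $(s_0+u)^\theta-s_0^\theta\asymp\min\{us_0^{\theta-1},u^\theta\}$. This proves (d).

In (e), $T(u)\le2^qT(s)$ if $u\ge s/2$. Otherwise $T(u)\le T(0)\le C(1+s)^qT(s)$, and $1+s\le2(1+s-u)$.
\end{proof}

\subsection*{The Thouless formula}

The usual proof of \eqref{thouless} (see \cite{CS83b,PF92}) applies to unbounded potentials with $\int\log^+|v|\,d\nu<\infty$. The ordered eigenvalues of a finite restriction of $H$ differ from the ordered values $v_j$ by at most $2$. By the law of large numbers, $\log(1+|x|)$ is then almost surely uniformly integrable with respect to the normalized eigenvalue counting measures. This gives the formula at non-real energies. Both sides are subharmonic, so it extends to the real line.

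\end{document}
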